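\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\F{\mathbb F}
\def\a{\alpha}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\orb}{orb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Edge-transitive cubic graphs and finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sufficiently large finite non-abelian simple group is the automorphism group of an arc-regular cubic graph if and only if it is not $PSL_n(q)$ or $PSU_n(q)$ with $n\le 5$, $PSp_4(q)$ or $Sz(q)$. The same holds for chiral polyhedra with triangular faces. For edge-regular (hence semisymmetric) cubic graphs, the groups to be excluded are $PSL_2(q)$, $PSp_4(q)$ and $Sz(q)$.
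\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Edge-transitive cubic graphs have been studied through their automorphism groups since the work of Tutte~\cite{Tu}. They fall into seven arc-transitive types~\cite{DM} and fifteen further types~\cite{Go}, according to the structure of the stabilizers. In each of these two classes there is one type with the least possible symmetry, and it is the commonest type of its class in the census~\cite{CP}. In this article we determine, up to finitely many groups, which finite simple groups are automorphism groups of graphs of these two types.

All our graphs are finite, simple and connected. A graph $\Gamma$ is {\em cubic} if every vertex has valency 3, and an {\em arc} is an ordered pair of adjacent vertices. We call $\Gamma$ {\em arc-regular} (or one-regular) if its full automorphism group $\Aut(\Gamma)$ acts regularly on the arcs, and {\em edge-regular} if $\Aut(\Gamma)$ acts regularly on the edges. A cubic graph that is vertex- and edge-transitive is arc-transitive. Hence an edge-regular cubic graph is {\em semisymmetric}, that is, edge-transitive but not vertex-transitive.

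For vertices in place of arcs or edges the answer is known. Xia, Zheng and Zhou~\cite{XZZ} completed the proof that all but finitely many finite non-abelian simple groups occur as the automorphism group of a cubic graph on whose vertices they act regularly. For arcs, the groups known to occur include the alternating groups of large degree~\cite{BCC} and small Ree groups~\cite{FWX,Jo}.

The problem for arcs is closely tied to chirality. Leemans and Liebeck~\cite{LL} proved that every non-abelian finite simple group other than $A_7$, $PSL_2(q)$, $PSL_3(q)$ and $PSU_3(q)$ is the automorphism group of a chiral polyhedron. Chen and Tang~\cite{CT} showed that almost all orientably-regular maps with group $A_n$ or $S_n$ are chiral. Neither result prescribes the size of the faces, whereas arc-regular cubic graphs correspond to triangular faces. This restriction turns out to exclude further families.

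\begin{theorem}\label{arc}
Let $G$ be a non-abelian finite simple group of sufficiently large order. Then the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $G$ is the automorphism group of an arc-regular cubic graph;
\item[{\rm (ii)}] $G$ is the automorphism group of a chiral polyhedron with triangular faces;
\item[{\rm (iii)}] $G$ is not $PSL_n(q)$ or $PSU_n(q)$ with $n\le 5$, $PSp_4(q)$ or $Sz(q)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{edge}
A non-abelian finite simple group of sufficiently large order is the automorphism group of an edge-regular cubic graph if and only if it is not $PSL_2(q)$, $PSp_4(q)$ or $Sz(q)$.
\end{theorem}

Both theorems follow from a result on generators. Let $r\in\{2,3\}$. An {\em $(r,3)$-pair} in $G$ is a pair $(x,y)$ of elements of orders $r$ and $3$ respectively. We call it {\em symmetric} if some involution in $\Aut(G)$ stabilizes the set $\{\la x\ra,\la y\ra\}$, and {\em asymmetric} otherwise. Let $\mathcal E_2$ and $\mathcal E_3$ be the families of simple groups excluded in Theorems~\ref{arc} and~\ref{edge} respectively.

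\begin{theorem}\label{main}
Let $r\in\{2,3\}$, and let $G$ be a non-abelian finite simple group.
\begin{itemize}
\item[{\rm (i)}] If $G\in \mathcal E_r$, then $G$ has no asymmetric generating $(r,3)$-pair.
\item[{\rm (ii)}] For $G\notin \mathcal E_r$, the probability that a uniformly random $(r,3)$-pair generates $G$ and is asymmetric tends to $1$ as $|G|\to\infty$.
\end{itemize}
\end{theorem}

This also counts the graphs. Write $i_r(G)$ for the number of elements of order $r$ in $G$. For $G$ outside the relevant excluded family, the numbers of isomorphism classes of arc-regular and of edge-regular cubic graphs with automorphism group $G$ are, respectively,
\begin{equation}\label{count}
(1+o(1))\,\frac{i_2(G)\,i_3(G)}{2\,|\Aut(G)|}\qquad\hbox{and}\qquad (1+o(1))\,\frac{i_3(G)^2}{8\,|\Aut(G)|}.
\end{equation}

Some of the exclusions are familiar. The Suzuki groups have no elements of order 3, and every generating pair of $PSL_2(q)$ is inverted by an automorphism~\cite{Si}. For $PSL_3(q)$ with $r=2$, see~\cite{BC}. The change of behaviour between dimensions 5 and 6 has a counterpart for the three-string braid group. Its simple representations of dimension at most 5 were classified by Tuba and Wenzl~\cite{TW}, while Le Bruyn~\cite{LB} found a family of 6-dimensional complex representations that distinguishes a braid from its reverse.

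That a random $(r,3)$-pair generates $G$ is a known theorem (Theorem~\ref{gen}), so our task in (ii) is to prove asymmetry. In bounded rank we specialize the pair into the normalizer of a torus, where one explicit word detects asymmetry in all characteristics. In unbounded rank we count the involutions that normalize each generator. Ruling out an inverting automorphism by counting involutions is also the method of~\cite{LL}, where one generator is chosen to generate a maximal torus. After the preliminaries in Section~\ref{prel}, we use the classification of finite simple groups and treat in turn the exceptional groups (Section~\ref{excep}), the classical groups (Section~\ref{class}) and the alternating groups (Section~\ref{alt}).

\section{Preliminaries}\label{prel}

We begin by relating graphs to pairs. Let $(x,y)$ be a generating $(r,3)$-pair of a non-abelian finite simple group $G$, and define a graph $\Gamma(x,y)$ as follows. If $r=2$, the vertices are the right cosets of $\la y\ra$, and the edges are the sets $\{\la y\ra g,\la y\ra xg\}$. If $r=3$, the vertices are the right cosets of $\la x\ra$ and of $\la y\ra$, and the edges are the sets $\{\la x\ra g,\la y\ra g\}$.

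This is a cubic graph, and $G$ acts regularly on its arcs if $r=2$ and on its edges if $r=3$. Conversely, every cubic graph with such an action of $G$ arises in this way. For $r=2$ one takes generators of the stabilizers of an edge and of one of its ends, and for $r=3$ generators of the stabilizers of the two ends of an edge.

\begin{lemma}\label{graph}
If $\Aut(\Gamma(x,y))=G$, then $(x,y)$ is asymmetric. The converse holds if $|G|>127!$.
\end{lemma}

\begin{proof}
Let $A=\Aut(\Gamma(x,y))$. Let $B$ be the stabilizer in $A$ of the arc $(\la y\ra,\la y\ra x)$ if $r=2$, and of the edge $\{\la x\ra,\la y\ra\}$ if $r=3$. Then $A=GB$ and $G\cap B=1$. A nontrivial automorphism of $G$ stabilizing $\{\la x\ra,\la y\ra\}$ induces a nontrivial element of $B$, which proves the first statement.

By the theorems of Tutte~\cite{Tu} and Goldschmidt~\cite{Go}, an edge stabilizer in $A$ has order dividing $2^7$. So $B$ is a 2-group and $|A:G|\le 128$. If $|G|>127!$, then the simple group $G$ acts trivially on its cosets in $A$, and hence $G$ is normal in $A$. Now $B$ acts on $G$ by conjugation, stabilizing $\{\la x\ra,\la y\ra\}$. This action is faithful, since an element of $C_B(G)$ fixes every edge. Thus $B=1$ if $(x,y)$ is asymmetric.
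\end{proof}

By~\cite{SW}, the group $G$ is the automorphism group of a chiral polyhedron with triangular faces if and only if it has a generating $(2,3)$-pair $(x,y)$ such that $\la y\ra\cap\la y^{-1}x\ra=1$ and no automorphism fixes $x$ and inverts $y$. The intersection is central, so it is automatically trivial. Hence Theorems~\ref{arc} and~\ref{edge} follow from Theorem~\ref{main} and Lemma~\ref{graph}.

So does (\ref{count}). Indeed, for large $G$, two asymmetric generating pairs give isomorphic graphs exactly when their sets $\{\la x\ra,\la y\ra\}$ are $\Aut(G)$-conjugate. The stabilizer of such a set embeds in the dihedral group of order 8 and has no involution, so it is trivial. Each set comes from 2 pairs if $r=2$, and from 8 pairs if $r=3$.

The next theorem is due to Liebeck and Shalev~\cite{LSh} for alternating and classical groups, and is proved in~\cite{GLLS,BGG1} for exceptional groups. See~\cite{BGG2} for a version covering all pairs of primes.

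\begin{theorem}\label{gen}
Let $r\in\{2,3\}$, and let $G$ be a non-abelian finite simple group other than $PSp_4(q)$ and $Sz(q)$. The probability that a random $(r,3)$-pair generates $G$ tends to $1$ as $|G|\to\infty$.
\end{theorem}

Let $P_r(G)$ be the probability that a random $(r,3)$-pair is generating and symmetric. By Theorem~\ref{gen}, part (ii) of Theorem~\ref{main} amounts to showing that $P_r(G)\to0$. Passing to subsequences, we need only consider groups of a fixed Lie type, classical groups whose dimension tends to infinity, and alternating groups.

Put $\Sigma_2=\{(1,-1)\}$ and $\Sigma_3=\{(1,-1),(-1,1),(-1,-1)\}$. For a symmetric generating pair $(x,y)$, there is an involution $\a\in\Aut(G)$ such that one of the following holds:
\begin{itemize}
\item[(S1)] $r=3$ and $y^{\pm1}=x^\a$;
\item[(S2)] $x^\a=x^i$ and $y^\a=y^j$ for some $(i,j)\in\Sigma_r$.
\end{itemize}
On fixing $x$, we see that the probability of (S1) is at most
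\begin{equation}\label{swap}
2\,i_2(\Aut(G))/i_3(G).
\end{equation}

Write $k(X)$ for the number of conjugacy classes of a finite group $X$. The following inequalities are standard. The first comes from the Frobenius--Schur formula and the Cauchy--Schwarz inequality.

\begin{lemma}\label{fs}
If $Y\le X$ are finite groups, then $i_2(X)^2\le k(X)|X|$ and $k(X)\le |X:Y|\,k(Y)$.
\end{lemma}

For the rest of this section, $G$ has a fixed Lie type other than $B_2$ and ${}^2\!B_2$, and implied constants depend only on this type. Write $G=(\bar G^\sigma)'$, where $\bar G$ is a simple adjoint algebraic group over $K=\bar\F_p$ and $\sigma$ is a Steinberg endomorphism. Let $q$ be the usual field parameter, except that for the Ree groups we let $q^2$ be the order of the field. Thus $|G|\asymp q^{\dim\bar G}$. By~\cite[Prop.~1.3]{LLS},
\begin{equation}\label{lls}
i_2(\Aut(G))=O\big(q^{(\dim\bar G+\rank\bar G)/2}\big).
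\end{equation}

There are boundedly many classes of elements $z\in G$ of order 2 or 3, and each satisfies $|z^G|\asymp q^{\dim z^{\bar G}}$. Call $z$ {\em typical} if $\dim z^{\bar G}$ is maximal among the elements of $G$ of the same order. Then both entries of a random $(r,3)$-pair are typical with probability $1-O(1/q)$.

We measure degrees of regular functions on $\bar G$ using the matrix entries of the adjoint representation $\Ad$. The following Schwartz--Zippel estimate, which includes the twisted groups, is in~\cite[Section~5]{BGGT}.

\begin{lemma}\label{sz}
A nonzero regular function on $\bar G$ of degree at most $D$ vanishes on $O(D|G|/q)$ elements of $G$.
\end{lemma}

Call an $(r,3)$-pair $(x,y)$ {\em toral} if there is a torus $S_0\le\bar G$ such that
\begin{itemize}
\item[(a)] $y$ normalizes $S_0$ but does not centralize it, and
\item[(b)] some $\bar G$-conjugate of $x$ normalizes $S_0$, acting on it by inversion if $r=2$, and in the same way as $y$ if $r=3$.
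\end{itemize}
Define the word
\[
w(X,Y)=\left\{\begin{array}{ll}(XYXY^{-1})^2\,XY^{-1}XY,&\hbox{ if }r=2,\\ (XY^{-1})^3\,Y^{-1}X,&\hbox{ if }r=3.\end{array}\right.
\]
In the Euclidean triangle group of type $(2,3,6)$ or $(3,3,3)$, this word is a translation whose direction is not that of any mirror. The same phenomenon underlies the chiral maps on the torus~\cite{CM}. For $g\in\bar G$, let $\chi(g)$ denote the characteristic polynomial of $\Ad(g)$.

\begin{lemma}\label{word}
Let $(x,y)$ be toral and let $(i,j)\in\Sigma_r$. For $h\in\bar G$, put
\[
f(h)=\chi\big(w(x^h,y)\big),\qquad w_{ij}(h)=w\big((x^h)^i,y^j\big).
\]
Then $f$ is not constant on $\bar G$, and $f\ne\chi\circ w_{ij}$.
\end{lemma}

\begin{proof}
We may assume that $x$ itself is the conjugate in (b). Let $S=[S_0,y]$, a nontrivial torus, and let $\omega$ be its automorphism $s\mapsto ysy^{-1}$. Then $1+\omega+\omega^2=0$ on $S$, so the rational character space $X(S)\otimes\mathbb Q$ is a vector space over the cyclotomic field $\mathbb Q(\omega)$. If $z$ acts on $S$ as $-1$, $\omega$ or $\omega^2$, then $[S,z]=S$, so all elements of $Sz$ are $S$-conjugate. In particular, $sx$ is conjugate to $x$ for every $s\in S$.

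For $r=2$ we have
\[
(sx)y(sx)y^{-1}=s^{1-\omega}\,xyxy^{-1},\qquad (sx)y^{-1}(sx)y=s^{1-\omega^2}\,xy^{-1}xy.
\]
For $r=3$ we have
\[
\begin{array}{ll}
(sx)y^{-1}=s\,xy^{-1},& y^{-1}(sx)=s^{\omega^2}\,y^{-1}x,\\
(sx)^{-1}y=s^{-\omega^2}\,x^{-1}y,\quad& y(sx)^{-1}=s^{-1}\,yx^{-1}.
\end{array}
\]
All the words in $x,y$ on the right hand sides centralize $S$. Hence
\[
w(sx,y)=s^{\lambda}z,\qquad w\big((sx)^{-1},y^{-1}\big)=s^{\mu}z',
\]
where $z,z'\in C_{\bar G}(S)$ do not depend on $s$, and
\[
(\lambda,\mu)=\left\{\begin{array}{ll}\big((1-\omega)(3+\omega),\ (1-\omega^2)(3+\omega^2)\big),&\hbox{ if }r=2,\\[2pt] \big(3+\omega^2,\ -\omega^2(3+\omega)\big),&\hbox{ if }r=3.\end{array}\right.
\]
As $3+\omega$ and $3+\omega^2$ generate the two distinct primes of $\mathbb Z[\omega]$ above 7, the ratio $\lambda/\mu$ is not a root of unity.

Let $\gamma_1,\ldots,\gamma_d$ be the weights of $S$ on the Lie algebra of $\bar G$, with multiplicities. They are not all trivial. The eigenvalues of $\Ad(s^\lambda z)$ are $c_l\gamma_l(s^\lambda)$ for certain nonzero constants $c_l$, so $f$ is not constant.

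Suppose that $\chi(s^\lambda z)=\chi(s^\mu z')$ for all $s\in S$. Comparing roots in the function field of $S$, we find that the multisets $\{\gamma_l\circ\lambda\}$ and $\{\gamma_l\circ\mu\}$ coincide. Then a nonempty finite set of nonzero vectors in $X(S)\otimes\mathbb Q$ is invariant under $\lambda/\mu$, which is impossible. This deals with $r=2$, where $(sx)^{-1}=sx$, and with $(i,j)=(-1,-1)$ when $r=3$.

Finally let $r=3$ and $i=-j$. Then $w(x^i,y^j)$ acts on $S$ as $\omega^{8i}\neq1$. So the elements $w((sx)^i,y^j)\in S\,w(x^i,y^j)$ are all conjugate, whereas $\chi(w(sx,y))$ varies with $s$.
\end{proof}

\begin{lemma}\label{crit}
Suppose that every $(r,3)$-pair $(x,y)$ of typical elements of $G$ is toral. If $r=3$, suppose also that
\begin{equation}\label{dim}
\dim y^{\bar G}>\tfrac12(\dim\bar G+\rank\bar G).
\end{equation}
Then $P_r(G)=O(q^{-1/2})$.
\end{lemma}

\begin{proof}
By (\ref{swap}), (\ref{lls}) and (\ref{dim}), the probability of (S1) is $O(1/q)$. Now fix typical $x,y$ and $(i,j)\in\Sigma_r$. It suffices to bound the proportion of $h\in G$ for which $(x^h,y)$ satisfies (S2) with these exponents.

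By the description of $\Aut(G)$ in~\cite[Section~2.5]{GLS}, every involution $\a$ is the restriction of a map $\iota\circ\psi$. Here $\iota$ is an automorphism of $\bar G$ as an algebraic group, and $\psi$ is either the identity or one further endomorphism $\psi_0$ depending only on $G$. The endomorphism $\psi_0$ is needed only in the following cases. If $q$ is the square of an integer, it is the standard Frobenius map of exponent $\sqrt q$. If $G=G_2(3^{a})$ or $F_4(2^{a})$ with $a$ odd, it is the exceptional isogeny with square $\sigma$. In both cases $\psi_0$ is the composite of an isogeny of bounded degree defined over $\F_p$ with a Frobenius map of exponent $q_0$, where $\sqrt{q/3}\le q_0\le\sqrt q$.

If (S2) holds for $(x^h,y)$, then $\a$ maps $w_{ij}(h)$ to $w(x^h,y)$. Since $\chi\circ\iota=\chi$, we obtain
\begin{equation}\label{eq}
f(h)=\chi\big(\psi(w_{ij}(h))\big).
\end{equation}
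We claim that for large $q$ this does not hold identically on $\bar G$. For $\psi=1$ this is Lemma~\ref{word}. For $\psi=\psi_0$, each coefficient on the right hand side is the $q_0$-th power of a regular function. On the other hand, some coefficient of $f$ is non-constant, and so is non-constant on a coset of some root subgroup. There it is a polynomial of bounded degree in one variable, which is not a $q_0$-th power once $q$ is large. This proves the claim.

The coefficients in (\ref{eq}) have degree $O(\sqrt q)$, so Lemma~\ref{sz} gives the result.
\end{proof}

\section{Proof of Theorem \ref{main} for $G$ of exceptional type}\label{excep}

Let $\bar G$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. This includes the Ree groups. The groups ${}^3\!D_4(q)$ will be treated with the orthogonal groups in the next section.

The classes of elements of order 2 and 3 are listed in~\cite[Sections~4.5,~4.7]{GLS} in the semisimple case and in~\cite{AS,LSe} in the unipotent case; see also~\cite{La}. From these lists we take the following facts. For $s=2,3$, the group $\bar G$ has a unique class of elements of order $s$ of maximal dimension $d_s$. This class meets $G$, and $d_s$ is as in Table~\ref{tb1}. In $E_6$, every other class of elements of order 3 has dimension at most 50. The table shows that (\ref{dim}) holds.

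\begin{table}[htb]
\caption{Dimensions of typical classes, $G$ exceptional}\label{tb1}
\[
\begin{array}{|l|ccccc|}
\hline
\bar G & G_2&F_4&E_6&E_7&E_8\\
\hline
\hbox{number of roots} &12&48&72&126&240\\
d_2&8&28&40&70&128\\
d_3&10&36&54&90&168\\
\frac12(\dim\bar G+\rank\bar G)&8&28&42&70&128\\
\hline
\end{array}
\]
\end{table}

Let $T$ be a maximal torus of $\bar G$, with root system $\Phi$. We claim that if $z\in N_{\bar G}(T)$ has prime order $s$ and fixes no root, then
\begin{equation}\label{free}
\dim z^{\bar G}\ge (1-1/s)\,|\Phi|+\dim[T,z].
\end{equation}
Indeed, $z$ permutes the root spaces freely, so its fixed space on the tangent space of $\bar G/T$ at the base point has dimension $|\Phi|/s$. The $C_{\bar G}(z)$-orbit of the base point is fixed pointwise by $z$. Hence $\dim C_{\bar G}(z)\le \dim C_T(z)+|\Phi|/s$, which is (\ref{free}).

Assume first that $\bar G\ne E_6$. The Chevalley involution of $\bar G$ is inner, so there is an involution $x_0$ inverting $T$. In types $G_2$, $F_4$, $E_7$, $E_8$, take a Coxeter element of a subsystem $A_2$, $A_2\tilde A_2$, $A_2^3$, $A_2^4$ respectively. It has order 3 and fixes no root. The Weyl group has an extension by a 2-group inside $N_{\bar G}(T)$, so this element lifts to an element $y_0$ of order 3. We have $[T,x_0]=T$, and $\dim[T,y_0]$ is $2$, $4$, $6$, $8$ respectively. So (\ref{free}) shows that $x_0$ and $y_0$ lie in the classes of dimensions $d_2$ and $d_3$. Put $S_0=T$.

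If $\bar G=E_6$, take the elements $x_0,y_0$ just constructed in a subgroup $F_4$, and let $S_0$ be the maximal torus of $F_4$ which they normalize. They also normalize the maximal torus $T=C_{\bar G}(S_0)$. Every root of $E_6$ restricts to a root of $F_4$, so neither element fixes a root. By (\ref{free}), their classes have dimensions at least $36+4$ and $48+4$. Again these are the classes of maximal dimension.

In each case the torus $S_0$ shows that all pairs of typical elements are toral. For $r=3$ this uses the fact that $x$ and $y$ are both conjugate to $y_0$. Now Lemma~\ref{crit} gives Theorem~\ref{main}(ii) for these groups.

\section{Proof of Theorem \ref{main} for $G$ classical}\label{class}

For $g\in GL_n(K)$, let $c(g)$ be the dimension of its centralizer in the matrix algebra. If $g^s$ is a scalar, then
\begin{equation}\label{cg}
c(g)=m_1^2+\cdots+m_s^2,\qquad m_1+\cdots+m_s=n.
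\end{equation}
Here $s\in\{2,3\}$, and the $m_l\ge0$ are the eigenvalue multiplicities if $s\ne p$, and the parts of the dual of the Jordan partition if $s=p$. The largest $m_l$ is the largest dimension of an eigenspace of $g$.

\subsection{The excluded groups}
Here we prove part (i) of the theorem.

\begin{lemma}\label{forms}
Let $x,y\in GL_n(K)$ generate an irreducible group, and suppose that $c(x)+c(y)>n^2-n$. Then some automorphism of $GL_n(K)$ inverts both $x$ and $y$.
\end{lemma}

\begin{proof}
For $g\in GL_n(K)$, consider the space of symmetric matrices $B$ with $g^TB=Bg$. These are the symmetric bilinear forms for which $g$ is self-adjoint. Write $K^n=\bigoplus V_l$ with each $V_l$ a cyclic $K[g]$-module. The bilinear forms on $V_l$ for which $g$ is self-adjoint are all symmetric, and make up a space of dimension $\dim V_l$. Such pairings between $V_l$ and $V_m$ make up a space of dimension $\dim{\rm Hom}_{K[g]}(V_l,V_m)$. So our space has dimension
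\[
n+\sum_{l<m}\dim{\rm Hom}_{K[g]}(V_l,V_m)=\tfrac12(c(g)+n).
\]
By hypothesis, the dimensions of the spaces for $x$ and $y$ add up to more than $\frac12n(n+1)$. They therefore share a matrix $B\ne0$. Its kernel is invariant under $x$ and $y$, so $B$ is invertible. The map $g\mapsto B^{-1}g^{-T}B$ is the required automorphism.
\end{proof}

Let $(x,y)$ be a generating $(r,3)$-pair of $G\in\mathcal E_r$. Then $G\neq Sz(q)$, so $G$ is an irreducible subgroup of $PGL_n(K)$ with $n\le5$, via its natural module. We use the same letters for lifts of $x,y$ to $GL_n(K)$. An automorphism of $GL_n(K)$ inverting these lifts induces an involution in $\Aut(G)$, and makes the pair symmetric.

For $r=2$ and $n=2,3,4,5$, it follows from (\ref{cg}) that $c(x)+c(y)$ is at least $4$, $8$, $14$, $22$ respectively. These numbers exceed $n^2-n$, so Lemma~\ref{forms} applies. It also applies when $r=3$ and $n=2$.

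There remains $G=PSp_4(q)$ with $r=3$. Take lifts of order 3 in $Sp_4(q)$. If one of them has quadratic minimal polynomial, then $c(x)+c(y)\ge8+6$ and Lemma~\ref{forms} applies once more. This is always the case for $p=3$. Otherwise both lifts have eigenvalues $1,1,\zeta,\zeta^{-1}$, with $\zeta$ of order 3.

In this last case, let $e_1,f_1$ be eigenvectors of $x$ for $\zeta,\zeta^{-1}$, and let $e_2,f_2$ be such eigenvectors of $y$. Their span is invariant, so they form a basis. If $u\in\{e_1,f_1\}$ and $v\in\{e_2,f_2\}$ were orthogonal, then $\la u,v\ra$ would be invariant. Hence we can choose $a,b\in K^*$ with
\[
ab\,(f_1,f_2)=-(e_1,e_2),\qquad ab^{-1}(f_1,e_2)=-(e_1,f_2).
\]
The linear involution $e_1\leftrightarrow af_1$, $e_2\leftrightarrow bf_2$ then multiplies the symplectic form by $-1$. It therefore preserves the fixed spaces $\la e_1,f_1\ra^\perp$ and $\la e_2,f_2\ra^\perp$, and so inverts $x$ and $y$. This proves Theorem~\ref{main}(i).

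\subsection{Bounded dimension}
Let $G\notin\mathcal E_r$ be of fixed type, with $\bar G$ the adjoint group of $H=GL(V)$, $Sp(V)$ or $SO(V)$, where $V=K^n$. We include ${}^3\!D_4(q)$ here. We have $n\ge6$ in the symplectic case, and $n\ge7$ in the orthogonal case, with $n$ even if $p=2$. In the linear case, $n\ge6$ if $r=2$ and $n\ge3$ if $r=3$.

The typical elements can be read off from~\cite[Chapter~3]{BG}, and from the references in Section~\ref{excep} for ${}^3\!D_4(q)$; compare~\cite[Section~4]{LSh}. Lift a typical element $y$ of order 3 to an element of order 3 in $H$. If $H=GL(V)$, the three numbers $m_l$ in (\ref{cg}) differ by at most one, and $\dim y^{\bar G}=\lfloor 2n^2/3\rfloor$. Otherwise
\[
\dim C_H(y)=\tfrac12(c(y)\pm e),
\]
with the plus sign in the symplectic case. Here $e$ is the multiplicity of the eigenvalue 1 if $p\ne3$, and the number of Jordan blocks of odd size if $p=3$. The minimum of this expression is attained in $G$, and gives $\dim y^{\bar G}\ge\frac23(\dim\bar G-1)$. In every case (\ref{dim}) holds. Moreover, if $n\ge6$ then each cube root of unity is an eigenvalue of $y$ at least twice ($p\neq3$), or $y$ has at least two Jordan blocks of size 3 ($p=3$).

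A typical involution has a lift $x\in H$ as in Table~\ref{tb2}.

\begin{table}[htb]
\caption{Typical involutions, $G$ classical, $n\ge6$}\label{tb2}
\[
\begin{array}{|l|l|l|}
\hline
H&p&x\\
\hline
GL(V)&\hbox{any}&\hbox{a permutation matrix with }\lfloor n/2\rfloor\hbox{ 2-cycles}\\
Sp(V)&\hbox{odd}&x^2=-1\\
SO(V)&\hbox{odd}&x^2=1,\hbox{ both eigenspaces of dimension}\ge3\\
Sp(V)&2&\hbox{swaps }n/2\hbox{ pairs of a hyperbolic basis}\\
SO(V)&2&\hbox{swaps }2\lfloor n/4\rfloor\hbox{ pairs of a hyperbolic basis}\\
\hline
\end{array}
\]
\end{table}

Suppose that $n\ge6$. Write $V=E\oplus E'$, where $E$ has basis $e_0,\ldots,e_5$. If there is a form, take the sum to be orthogonal, and take $(e_l,e_{l+3})$ for $l=0,1,2$ to be mutually orthogonal hyperbolic pairs. Define an isometry $g$ of $E$ by
\[
e_0\mapsto e_1\mapsto\cdots\mapsto e_5\mapsto\delta e_0,
\]
where $\delta=-1$ in the symplectic case and $\delta=1$ otherwise. Put $x_0=g^3$ and $y_0=g^4$. Let $S_0$ be the torus that acts trivially on $E'$, and acts on $E$ by the matrices
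\[
{\rm diag}(a,b,c,a^{-1},b^{-1},c^{-1}).
\]
Then $x_0$ inverts $S_0$, while $y_0$ normalizes $S_0$ and acts nontrivially on its image in $\bar G$. Also $E$ is a free $K\la y_0\ra$-module of rank 2.

By the descriptions above, every typical involution is conjugate in the isometry group of $V$ to an element $x_0\oplus x_1$, and every typical element of order 3 to an element $y_0\oplus y_1$. In the orthogonal case, each of $x_0$ and $y_0$ commutes with an element of $O(E)\setminus SO(E)$, so the conjugating elements can be taken in $H$. Thus all pairs of typical elements are toral.

If $n\le5$, then $r=3$ and $H=GL(V)$. Every typical element of order 3 is conjugate to some $y_0\oplus y_1$, where now $y_0$ is the permutation matrix of a 3-cycle. The diagonal torus on these three coordinates shows that pairs of typical elements are toral.

In all cases, Lemma~\ref{crit} gives $P_r(G)\to0$ as $q\to\infty$.

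\subsection{Unbounded dimension}
Now let $G$ be classical over $\F_q$, with natural module $V$ of dimension $n\to\infty$. All estimates are uniform in $q$. Let $I$ be the isometry group of $V$, with $I=GL(V)$ in the linear case, and let $A=\Aut(G)$. Call a quantity {\em small} if it is at most $|G|^{o(1)}$. Thus $q^{O(n)}$ and $|A:G|$ are small.

By~\cite{LP}, a group of Lie type of rank $l$ over $\F_q$ has at most $q^{O(l)}$ conjugacy classes. We also use the following consequences of the standard centralizer orders~\cite[Chapter~3]{BG}. If an automorphism of order 2 or 3 is induced by a linear map $g$ on $V$, then
\begin{equation}\label{cent}
|C_G(g)|=|G|^{c(g)/n^2+o(1)}.
\end{equation}
Every other involution in $A$ has centralizer of order $|G|^{1/2+o(1)}$. Moreover $i_2(G)$ and $i_2(A)$ are $|G|^{1/2+o(1)}$, and $i_3(G)=|G|^{2/3+o(1)}$. In particular, the bound (\ref{swap}) tends to 0.

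For $s=2,3$, the classes of size less than $i_s(G)/(n\,k(G))$ contain at most a proportion $1/n$ of the elements of order $s$. We may therefore restrict attention to elements $z$ of order $s$ with
\begin{equation}\label{large}
|N_A(\la z\ra)|\le |G|^{1/s+o(1)}.
\end{equation}
By (\ref{cg}) and (\ref{cent}), all the numbers $m_l$ for such an element are $n/s+o(n)$.

\begin{lemma}\label{few}
Let $z\in G$ have order $s\in\{2,3\}$ and satisfy {\rm(\ref{large})}, and let $N=N_A(\la z\ra)$. Then $i_2(N)\le|G|^{1/(2s)+o(1)}$.
\end{lemma}

\begin{proof}
Lift $z$ to $I$, choosing the unipotent lift if $s=p$. The image of $C_I(z)$ has small index in $N$.

\smallskip
{\em Case $s\ne p$.} Here $C_I(z)$ is a direct product of at most three classical groups, so $k(N)$ is small. The assertion follows from Lemma~\ref{fs}.

\smallskip
{\em Case $s=p=3$.} The quotient of $C_I(z)$ by $O_3(C_I(z))$ is a direct product of at most three classical groups. Hence $k(N/O_3(N))$ is small. By Sylow's theorem, so is the number of classes of involutions in $N$. It therefore suffices to show that each involution $\a\in N$ satisfies
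\begin{equation}\label{sixth}
|C_G(z)\cap C_G(\a)|\ge|G|^{1/6-o(1)}.
\end{equation}

Let $H=GL_n(K)$, $Sp_n(K)$ or $SO_n(K)$ be the corresponding algebraic group, with Lie algebra $\mathfrak h$ of dimension $d$, so that $|G|=q^{d+O(n)}$. The group $C_H(z)$ has Lie algebra $\mathfrak h^z$, of dimension at least $d/3$. Now $\a$ is induced either by a Steinberg endomorphism of $H$ with square $\sigma$, or by an involutory automorphism of the algebraic group $H$ commuting with $\sigma$. In the first case $\a$ has at least $q^{d/6-O(n)}$ fixed points on $C_H(z)^\circ$, which gives (\ref{sixth}).

In the second case, let $\mathfrak h_+$ and $\mathfrak h_-$ be the eigenspaces of $\a$ on $\mathfrak h$. Then $\dim\mathfrak h_+\ge d/2-n$. Since $p\ne2$, the fixed point group of $\a$ on $C_H(z)$ has dimension $\dim(\mathfrak h_+\cap\mathfrak h^z)$. So (\ref{sixth}) will follow if this dimension is at least $d/6-n$.

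If $\a$ centralizes $z$, the dimension is at least $\frac13\dim\mathfrak h_+$, which is enough. If $\a$ inverts $z$, consider $\theta=\Ad(z)-\Ad(z)^{-1}$. It has kernel $\mathfrak h^z$, and hence rank at most $2d/3$. It maps $\mathfrak h_\pm$ into $\mathfrak h_\mp$. It is skew-adjoint for the trace form, which is non-degenerate and makes $\mathfrak h_+$ and $\mathfrak h_-$ orthogonal. So its restrictions to $\mathfrak h_+$ and $\mathfrak h_-$ have equal rank, at most $d/3$. Thus $\dim(\mathfrak h_+\cap\mathfrak h^z)\ge d/2-n-d/3$, as required.

\smallskip
{\em Case $s=p=2$.} The space $[V,z]$ has dimension $m=n/2-o(n)$. Put
\[
U=\{g\in I:\ [V,g]\le[V,z],\ C_V(z)\le C_V(g)\}.
\]
This is an elementary abelian 2-group containing $z$, and it embeds in $N$ as a normal subgroup. (In the linear case, a graph automorphism interchanges the two defining conditions.) For $g\in U$, the map $g-1$ is given by an $m\times m$ matrix, which is hermitian in the unitary case and symmetric in the symplectic and orthogonal cases. So $|U|\le|G|^{1/4+o(1)}$.

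By the normal forms in~\cite{AS}, we can write $V=(W\oplus W')\oplus V_1$ with $\dim W=\dim W'=m_0\ge m-2$, so that
\[
z=\begin{pmatrix}1&B_0\\0&1\end{pmatrix}\oplus z_1
\]
with $B_0$ invertible. If there is a form, then $W,W'$ are totally singular, are given dual bases, and are orthogonal to $V_1$. The matrix $B_0$ is hermitian in the unitary case, and alternating in the symplectic and orthogonal cases.

Let $U_0\le U$ consist of the elements $\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)\oplus1$, with $B$ arbitrary, hermitian or alternating according to the case. Then $|U_0|=|G|^{1/4+o(1)}$, so $|U:U_0|$ is small. The block diagonal isometries that centralize $z$ and are trivial on $V_1$ form a group $L\cong GL_{m_0}(q)$, $GU_{m_0}(q)$ or $Sp_{m_0}(q)$ respectively.

The $L$-orbit of an element of $U_0$ is determined by the similarity class of $BB_0^{-1}$. This is clear in the linear case, and follows from the Lang--Steinberg theorem in the unitary case. In the alternating case it is the theorem that equivalent pairs of alternating matrices are congruent~\cite{Sc}. So the number $\orb(L,U_0)$ of orbits is at most $q^{O(n)}$. By the orbit-counting lemma,
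\[
\orb(N,U)\le\orb(L,U)\le|U:U_0|\orb(L,U_0),
\]
and this is small. Finally, a coset $gU$ contains either no solutions or exactly $|C_U(g)|$ solutions of $t^2=1$. Therefore
\[
i_2(N)\le\sum_{gU\in N/U}|C_U(g)|=|N:U|\orb(N,U)\le|G|^{1/4+o(1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{big}
Let $z\in G$ have order $3$ and satisfy {\rm(\ref{large})}. If an involution $\a\in A$ inverts $z$, then $|\a^A|\ge|G|^{4/9-o(1)}$.
\end{lemma}

\begin{proof}
We may assume that $\a$ is induced by a linear map $g$. Write $c(g)=\nu^2+(n-\nu)^2$ with $\nu\le n/2$. Then $g$ differs from a scalar by a map of rank $\nu$, so $z^{-1}g^{-1}zg-1$ has rank at most $2\nu$. But $z^{-1}g^{-1}zg$ is a scalar multiple of $z$, whose eigenspaces have dimension at most $n/3+o(n)$. Hence $\nu\ge n/3-o(n)$. This gives $c(g)/n^2\le5/9+o(1)$, and (\ref{cent}) applies.
\end{proof}

Fix $x$ and $y$ satisfying (\ref{large}), and choose $h\in A$ uniformly. Suppose that (S2) holds for $(x^h,y)$. Then $\a$ normalizes both $\la x^h\ra$ and $\la y\ra$, and inverts a generator of order 3. So $\a$ lies in a class $\mathcal K$ of involutions of $A$ with $|\mathcal K|\ge|G|^{4/9-o(1)}$. Summing over these classes and applying Lemma~\ref{few}, we find that the probability of (S2) is at most
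\[
\sum_{\mathcal K}\frac{|\mathcal K\cap N_A(\la x\ra)|\,|\mathcal K\cap N_A(\la y\ra)|}{|\mathcal K|}\le|G|^{\frac14+\frac16-\frac49+o(1)}=|G|^{-\frac1{36}+o(1)}.
\]
Thus $P_r(G)\to0$, and Theorem~\ref{main} holds for the classical groups.

\section{Proof of Theorem \ref{main} for $G$ an alternating group}\label{alt}

Let $G=A_n$ with $n\to\infty$, so that $\Aut(G)=S_n$. For $s=2,3$, both $i_s(G)$ and $i_s(S_n)$ are $|G|^{1-1/s+o(1)}$. Hence the bound (\ref{swap}) tends to 0.

Since $k(G)=|G|^{o(1)}$, we may assume as before that $N=N_{S_n}(\la x\ra)$ has order at most $|G|^{1/r+o(1)}$. Then $x$ has $o(n)$ fixed points and $m=n/r-o(n)$ cycles of length $r$. So $N$ contains $S_m$ as a subgroup of index $|G|^{o(1)}$, and Lemma~\ref{fs} gives
\[
i_2(N)\le|G|^{1/4+o(1)}.
\]

Next fix an involution $\a\in S_n$. We bound the number of elements $y$ of order 3 that it inverts. The orbits of $\la\a,y\ra\cong S_3$ have size 1, 2, 3 or 6, and contain respectively 1, 1, 2 or 3 cycles of $\a$, counting fixed points. Mark one cycle of $\a$ in each orbit. At most $n/3$ cycles remain unmarked.

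The orbit partition is determined by the set of marked cycles, together with an assignment of a marked cycle to each unmarked one. So there are at most $2^nn^{n/3}$ such partitions, and each allows at most $720^n$ choices for $y$. Thus $\a$ inverts at most $|G|^{1/3+o(1)}$ elements of order 3.

It follows that the probability that some involution in $N$ inverts $y$ is at most
\[
|G|^{\frac14+\frac13-\frac23+o(1)}=|G|^{-\frac1{12}+o(1)}.
\]
When $r=3$, the same holds with $x$ and $y$ interchanged. This covers (S2), so $P_r(G)\to0$. The proof of Theorem~\ref{main}, and with it that of Theorems~\ref{arc} and~\ref{edge}, is now complete.

\section{Concluding remarks}

The excluded families have a uniform description. The family $\mathcal E_2$ comes from the algebraic groups whose Weyl group has no fundamental degree divisible by 6. The family $\mathcal E_3$ comes from those with no fundamental degree divisible by 3.

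We have not determined the finitely many further exceptions, and we give no explicit bound on their orders. Some do exist: for example, $A_7$ and $M_{11}$ are not $(2,3)$-generated, so they are not automorphism groups of arc-regular cubic graphs. Our results also leave open the corresponding question for the other twenty types of edge-transitive cubic graphs. In particular, Theorem~\ref{edge} says nothing about semisymmetric graphs with nontrivial edge stabilizers for $PSL_2(q)$ and $PSp_4(q)$.

\end{document}
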